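\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\exc}{{\rm exc}}
\newcommand{\leg}{{\rm leg}}

\begin{document}

\title{Phylogenetic flexibility without a common root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A collection of sets of taxa is \emph{phylogenetically flexible} if binary trees on these sets can be combined into a single tree, however they are chosen. Huber, Moulton and Steel proved that, for rooted trees, flexibility is equivalent to a Hall-type condition called `slim'. For unrooted trees, Gr\"unewald proved that this condition is sufficient. Here we determine how far it is also necessary. The rooted case is the one in which some taxon belongs to every set. We show that the equivalence survives if one set of size four omits this taxon, and that it fails, already on ten taxa, if two sets of size four or one set of size five omit it. Moreover, no other efficiently verifiable condition can take its place unless ${\rm NP}={\rm coNP}$: deciding flexibility is $\Pi_2^p$-complete, even when every set has size four and contains one of two fixed taxa. Finally, a slim collection on $n$ taxa has at most $n-3$ sets, whereas we show that the largest flexible collection has $(\kappa+o(1))n$ sets, for a constant $\kappa$ with $1.25\le\kappa<2.91$.
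\end{abstract}

\section{Introduction}

Trees inferred from different genes usually involve different subsets of species, and one would like to assemble them into a single tree. For some patterns of taxon coverage this is possible whatever the input trees are. Such patterns are called flexible. Huber, Moulton and Steel \cite{hms} characterised them for rooted binary trees by a system of Hall-type inequalities that can be checked in polynomial time. Gene trees, however, are often unrooted. They can be rooted consistently when a single outgroup taxon has been sequenced for every gene, but with patchy coverage there may be no such taxon.

In this paper, we investigate what becomes of the characterisation when the common root is removed. We first extend it to collections in which one set of size four misses the outgroup, and show that this extension is best possible (Theorem~\ref{main}). In particular, the unrooted analogue of the theorem in \cite{hms} is false. We then show that if every gene is only required to include one of \emph{two} outgroups, flexibility becomes complete for the second level of the polynomial hierarchy (Theorem~\ref{hard}). Lastly, we show that the Hall-type inequalities remain necessary up to a constant factor for all unrooted collections, and that a factor greater than one is unavoidable (Theorem~\ref{size}).

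Our starting point, besides \cite{hms}, is Gr\"unewald's theorem \cite{gru} that slim collections of unrooted binary trees are compatible. There were good reasons to expect a converse. It holds in the rooted case (see also \cite[Theorem 3.1]{avd} for the resulting bound on the number of triples), and the same inequalities characterise when prescribed generic cross-ratios can be realised by points on a line \cite{bell}. In the direction of a converse, the closest result we know is due to Arvanitakis, Chatziafratis, Luo and Makarychev \cite{aclm}. They proved that trees on $n$ leaves, viewed as classifiers of 4-sets, have Natarajan dimension $\Theta(n)$, which implies that a flexible collection has $O(n)$ members. We are not aware of any earlier example of a flexible collection that is not slim, nor of a hardness result for flexibility. Compatibility of a \emph{given} set of quartets is NP-complete \cite{ste}, but this does not settle the question, because in testing flexibility we have no control over the input trees.

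Throughout, $X$ is a finite set of taxa, and a \emph{collection} is a non-empty set of subsets of $X$, each of size at least four.

\subsection{Slim set systems}

For a collection $\tau$, let $L(\tau)$ be the union of its members, and let $n_\tau(x)$ be the number of members containing $x$. The \emph{weight} and \emph{excess} of $\tau$ are
\[
w(\tau)=\sum_{s\in\tau}(|s|-3)\qquad\text{and}\qquad \exc(\tau)=|L(\tau)|-3-w(\tau).
\]
We also put $w(\emptyset)=0$. The collection $\tau$ is \emph{slim} if $\exc(\tau')\ge0$ for every non-empty $\tau'\subseteq\tau$.

\subsection{Phylogenetic trees and flexible sets}

Unless stated otherwise, a \emph{tree} is an unrooted binary phylogenetic tree. A tree $T$ \emph{displays} $T'$ if $T'$ is the restriction of $T$ to the leaves of $T'$. In particular, $T$ displays the \emph{quartet} $ab|cd$ if its paths from $a$ to $b$ and from $c$ to $d$ are disjoint. To \emph{attach} a new leaf to an edge is to subdivide the edge and join the leaf to the new vertex. Deleting the median of three leaves $a,b,c$ leaves three components. We call these, each with its edge to the median, the $a$-, $b$- and $c$-\emph{legs} of $(a,b,c)$.

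An \emph{assignment} for $\tau$ is a choice of a tree with leaf set $s$ for each $s\in\tau$. It is \emph{compatible} if some tree displays all the chosen trees, and $\tau$ is \emph{flexible} if all of its assignments are compatible. Subcollections of a flexible collection are flexible.

A tree with leaf set $V\cup\{\rho\}$ can be regarded as a rooted binary tree on $V$, whose root is the neighbour of $\rho$. The two maximal subtrees below the root give a bipartition of $V$, the \emph{root split at $\rho$}. If the tree displays $uv|t\rho$, then this split does not separate $u$ from $v$. This observation underlies the algorithm of Aho et al.\ \cite{aho}. With this translation between rooted and unrooted trees, the results that we use are as follows.

\begin{itemize}
\item[(A)] \cite[Theorem 1.1]{gru} Every slim collection is flexible.
\item[(B)] \cite[Theorems 1 and 6]{hms} If some taxon belongs to every member of a flexible collection, then the collection is slim.
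\item[(C)] \cite[Theorem 1.3.8]{lp} Given finitely many sets, any $k\geq1$ of which contain at least $k+1$ elements in total, one can choose a pair from each set so that the pairs are distinct and form a forest.
\end{itemize}

We also need some elementary facts.

\begin{lemma}\label{basic}\mbox{}
\begin{itemize}
\item[(i)] Two trees that have at least three common leaves, and the same restriction to their common leaves, are displayed by a single tree.
\item[(ii)] Attaching $x$ to an edge in the $a$-leg of $(a,b,c)$ gives a tree that displays $xa|bc$. Hence any quartet on $\{a,b,c,x\}$ can be obtained by attaching $x$.
\item[(iii)] Suppose that $\tau$ is flexible, and fix a $3$-subset $s_0$ of each $s\in\tau$. Then the sets $s_0\cup\{x\}$, for $s\in\tau$ and $x\in s-s_0$, are $w(\tau)$ distinct sets and form a flexible collection.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), each tree is obtained from the common restriction by subdividing edges and adding pendant subtrees, and we can add both sets of subtrees. Part (ii) is clear. By (ii), any choice of quartets on the sets that arise from one $s$ is displayed by a tree on $s$. So any choice of a quartet for each pair $(s,x)$ is compatible. Two such pairs cannot give the same set, since we could then choose different quartets for them. This proves (iii).
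\end{proof}

A \emph{gadget} is a collection of 4-sets whose taxa are divided into \emph{terminals} (at least four) and \emph{private} taxa. Let $T$ be a tree that contains the terminals and no private taxon. We say that $T$ \emph{accepts} an assignment $Q$ for the gadget if some tree displays both $T$ and $Q$. By Lemma~\ref{basic}(i), this depends only on the restriction of $T$ to the terminals. Consequently, if $T$ accepts assignments for several gadgets with disjoint sets of private taxa, then it accepts their union. We use both facts without further comment. Each copy of a gadget is given new private taxa.

\section{Characterisation result}

Our first theorem extends (B) and identifies the point at which it stops being true.

\begin{thm}\label{main}
For a collection $\tau$ and a taxon $\rho$, let $\tau_{\bar\rho}=\{s\in\tau:\rho\notin s\}$.
\begin{itemize}
\item[(i)] If $w(\tau_{\bar\rho})\le1$, then $\tau$ is flexible if and only if it is slim.
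\item[(ii)] There are flexible collections on ten taxa that are not slim and have $w(\tau_{\bar\rho})=2$. In one of them, $\tau_{\bar\rho}$ is a single $5$-set. In another, all members of $\tau$ are $4$-sets.
\end{itemize}
\end{thm}

Each part rests on a lemma. The first strengthens (C) by treating two pairs at once, using the polynomial method (cf.\ \cite{alo}).

\begin{lemma}\label{twopairs}
Let $\theta$ be a set of $|V|-2$ three-element subsets of $V$, any $k\ge1$ of which contain at least $k+2$ elements in total. Let $a,b,c,d\in V$ be distinct. Then one can choose a pair from each member of $\theta$ so that the resulting graph on $V$ has exactly two components, and these separate $a$ from $b$ and $c$ from $d$.
\end{lemma}

\begin{proof}
Let $(e_v)_{v\in V}$ be the standard basis of $\R^V$. For each $s=\{u,v,t\}\in\theta$, take a variable $\lambda_s$ and put
\[
r_s=(\lambda_s-1)e_u+(\lambda_s+1)e_v-2\lambda_se_t .
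\]
For $\lambda_s=-1,0,1$, this is a non-zero multiple of $e_u-e_t$, $e_u-e_v$, $e_v-e_t$, respectively. The points of the grid $\{-1,0,1\}^\theta$ therefore correspond to the choices of pairs.

Let $D_{ab}$ be the determinant of the square matrix with rows $r_s$ ($s\in\theta$), $e_a-e_b$ and $e_a$. It has degree at most one in each variable. It is non-zero at a grid point precisely when the chosen pairs, together with $\{a,b\}$, are the $|V|-1$ edges of a spanning tree on $V$. Applying (C) to $\theta\cup\{\{a,b\}\}$ shows that such a point exists, so $D_{ab}$ is not the zero polynomial. The same holds for the analogous determinant $D_{cd}$.

Thus $D_{ab}D_{cd}$ is a non-zero polynomial of degree at most two in each variable, so it cannot vanish on the whole grid. A grid point at which it is non-zero gives the required choice.
\end{proof}

For the second lemma, let $k\ge1$. The \emph{chain} $C(\rho;t_1,\dots,t_{k+3})$ is the gadget with terminals $\rho,t_1,\dots,t_{k+3}$, private taxa $x_1,\dots,x_k$, and members
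\[
s_i=\{\rho,\;x_{i-1},\;t_{i+1},\;x_i\}\qquad(1\le i\le k+1),
\]
where we write $x_0=t_1$ and $x_{k+1}=t_{k+3}$.

\begin{lemma}\label{chain}
For every assignment $Q$ for the chain, there are distinct $p,q\in\{t_1,\dots,t_{k+3}\}$ such that $Q$ is accepted by every tree on the terminals whose root split at $\rho$ does not separate $p$ from $q$.
\end{lemma}

\begin{proof}
Let $V$ be the set of the $2k+3$ taxa other than $\rho$. Form a graph on $V$ with an edge $\{u,v\}$ for each quartet $uv|t\rho$ in $Q$. It has at least $k+2$ components. We first choose $p,q$ and, for a tree $T$ as in the statement, a bipartition $A|B$ of $V$ into unions of components.

If some component contains no terminal, let $A$ be this component, and choose $p,q$ arbitrarily. Otherwise, the $k+3$ terminals in $V$ meet all of the components, so at most one pair of them lies in a common component. Let $\{p,q\}$ be this pair if it exists, and any pair if not. The root split of $T$ then extends to a bipartition $A|B$ into unions of components.

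The triples $s_i-\{\rho\}$ cover $V$, and consecutive ones overlap. So some $s_j$ meets both $A$ and $B$. List the private taxa in the order $x_1,\dots,x_{j-1},x_k,\dots,x_j$. The last private taxon of $s_i$ in this order is $x_i$ if $i<j$, and $x_{i-1}$ if $i>j$. Thus the sets $s_i$ with $i\ne j$ have distinct last private taxa.

Start with the two rooted trees that $T$ induces on the terminals in $A$ and in $B$ (the first may be empty). Insert the private taxa in the listed order, each on its own side. By Lemma~\ref{basic}(ii), we can do this so as to realise every quartet whose three taxa in $V$ lie on one side. Now join the two rooted trees under a new root adjacent to $\rho$. The result displays $T$. It also displays each remaining quartet $uv|t\rho$, since $u$ and $v$ lie on one side and $t$ lies on the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) The `if' direction is (A). For the converse, suppose that $\tau$ is flexible and that some $\tau'\subseteq\tau$ has negative excess. By (B), $\tau'$ has a member that omits $\rho$. By hypothesis this member is unique and is a 4-set, say $\{a,b,c,d\}$. Let $\tau_0$ consist of the other members of $\tau'$. It is non-empty, since a single set has excess zero. By (B),
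\[
0\le\exc(\tau_0)\le\exc(\tau')+1\le0 .
\]
Hence $\exc(\tau_0)=0$ and $L(\tau_0)=L(\tau')$.

Apply Lemma~\ref{basic}(iii) to $\tau'$, choosing $\rho\in s_0$ for each $s\in\tau_0$. This gives a flexible collection consisting of $\{a,b,c,d\}$ and $w(\tau_0)$ four-element sets containing $\rho$. The latter sets form a slim collection, by (B). Deleting $\rho$ from them therefore gives a set $\theta$ of triples that satisfies the hypotheses of Lemma~\ref{twopairs}, with $V=L(\tau_0)-\{\rho\}$.

Choose pairs as in that lemma. If $\{u,v\}$ is chosen from $\{u,v,t\}$, assign the quartet $uv|t\rho$. In any tree on $V\cup\{\rho\}$ that displays these quartets, the root split separates no chosen pair, so its sides are the two components of the graph. This split separates $a$ from $b$ and $c$ from $d$, so the tree does not display $ab|cd$. Assigning $ab|cd$ to $\{a,b,c,d\}$ thus gives an incompatible assignment, a contradiction.

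(ii) Take two copies of the chain $C(\rho;1,2,3,4,5)$, namely
\[
\begin{array}{lll}
\{\rho,1,2,x_1\}, & \{\rho,x_1,3,x_2\}, & \{\rho,x_2,4,5\},\\[2pt]
\{\rho,1,2,y_1\}, & \{\rho,y_1,3,y_2\}, & \{\rho,y_2,4,5\}.
\end{array}
\]
Add either the set $\{1,2,3,4,5\}$, or the two sets $\{1,2,3,4\}$ and $\{1,2,3,5\}$. In both cases the resulting collection has ten taxa and weight eight, so its excess is $-1$.

Consider any assignment. By Lemma~\ref{basic}(ii), some tree on $\{1,\dots,5\}$ displays the trees assigned to the added sets. Lemma~\ref{chain} gives one pair of terminals for each chain, and some $r\in\{1,\dots,5\}$ lies in neither pair. Attach $\rho$ to the pendant edge of $r$. The root split now has $\{r\}$ as one side, so it separates neither pair. This tree accepts the assignments for both chains, and so the collection is flexible.
\end{proof}

\section{The case of two outgroups}

Theorem~\ref{main} leaves open the possibility that some other system of inequalities characterises flexibility. The next result rules this out, under the usual complexity assumption, as soon as one outgroup is replaced by two.

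\begin{thm}\label{hard}
Deciding whether a collection is flexible is $\Pi_2^p$-complete. This remains true if every member has size four and contains one of two fixed taxa $\alpha$ and $\omega$.
\end{thm}

The idea is to build a gadget for which \emph{every} assignment permits a certain relation between the terminals, while \emph{some} assignment enforces it. The relation will be betweenness along the path from $\alpha$ to $\omega$, as in Steel's proof that quartet compatibility is NP-complete \cite{ste}.

In a tree containing $\alpha$ and $\omega$, the \emph{position} of another leaf $u$ is the median of $\alpha,\omega,u$. Write $u\prec v$ if the position of $u$ is strictly closer to $\alpha$ than that of $v$. Equivalently, the tree displays $\alpha u|v\omega$. We say that $c$ is \emph{between} $a$ and $b$ if $a\prec c\prec b$ or $b\prec c\prec a$.

\subsection{Two basic gadgets}

The first gadget is a short chain, in which $z$ plays the role of the root:
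\[
S(z;a,b)=C(z;\alpha,a,\omega,b)=\bigl\{\{z,\alpha,a,x\},\ \{z,x,\omega,b\}\bigr\}.
\]

\begin{lemma}\label{S}\mbox{}
\begin{itemize}
\item[(i)] Some assignment for $S(z;a,b)$ is accepted only by trees in which $z$ has the same position as $a$ or as $b$.
\item[(ii)] Let $T$ be a tree on $\{\alpha,\omega,a,b,c\}$ in which $c$ is between $a$ and $b$, and let $Q$ be any assignment for $S(z;a,b)$. Then $z$ can be attached to $T$ so that the result accepts $Q$ and has $z\prec c$. The same holds with $c\prec z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Assign $\alpha x|az$ and $x\omega|bz$. In a tree on these six taxa that displays both quartets, $\alpha$, $x$ and $\omega$ lie on one side of the root split at $z$. The other side contains $a$ or $b$, so the tree displays $az|\alpha\omega$ or $bz|\alpha\omega$.

(ii) Write $\{a,b\}=\{a',b'\}$ with $a'\prec c\prec b'$, and let $p,q$ be given by Lemma~\ref{chain}. We consider root splits at $z$ of the set $\{\alpha,a',b',\omega\}$.

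If $\{p,q\}$ is $\{\alpha,a'\}$ or $\{b',\omega\}$, attach $z$ to the path from $\alpha$ to $\omega$, immediately before or immediately after the position of $c$. In both cases the root split is $\{\alpha,a'\}|\{b',\omega\}$.

Otherwise, each of $\{\alpha,a'\}$ and $\{b',\omega\}$ contains a leaf $r\notin\{p,q\}$. Attaching $z$ to the pendant edge of $r$ gives a root split with $\{r\}$ as one side. The first choice of $r$ gives $z\prec c$, and the second gives $c\prec z$.
\end{proof}

The second gadget has terminals $\alpha,\omega,u,v,d$ and private taxa $y,y'$:
\[
P(u,v;d)=\bigl\{\{\alpha,u,y,y'\},\ \{\alpha,v,y,y'\},\ \{\omega,d,y,y'\}\bigr\}.
\]
For a tree on the terminals and $e\in\{\omega,d\}$, let $\leg(e)\in\{\alpha,u,v\}$ name the leg of $(\alpha,u,v)$ that contains $e$. Note that $\leg(\omega)=v$ if and only if $u\prec v$, and $\leg(\omega)=u$ if and only if $v\prec u$. We consider five conditions on the tree:
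\[
K_0:\ \leg(d)=\leg(\omega);\qquad\quad K_{ij}:\ \leg(d)=i\ \text{ or }\ \leg(\omega)=j\qquad(i,j\in\{u,v\}).
\]

\begin{lemma}\label{P}\mbox{}
\begin{itemize}
\item[(i)] For every assignment for $P(u,v;d)$, one of the five conditions is sufficient for acceptance.
\item[(ii)] Each of $K_0$, $K_{uu}$ and $K_{vv}$ is necessary for the acceptance of some assignment.
\end{itemize}
\end{lemma}

\begin{proof}
Up to interchanging $y$ with $y'$ and $u$ with $v$, there are four possibilities for the first two quartets.

\smallskip\noindent\textbf{Case 1:} $\alpha u|yy'$ and $\alpha v|yy'$. Every tree accepts. Replace the leaf $d$ by the rooted tree on $\{d,y,y'\}$ that realises the third quartet.

\smallskip\noindent\textbf{Case 2:} $\alpha y'|uy$ and $\alpha y'|vy$. Again every tree accepts. Attach $y'$ to the pendant edge of $\alpha$. Then attach $y$ to the pendant edge of $d$, to the pendant edge of $\omega$, or to the edge joining the cherry $\{\alpha,y'\}$ to the rest of the tree. Each option realises the first two quartets, and the options give the three possible third quartets.

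\smallskip\noindent\textbf{Case 3:} $\alpha y'|uy$ and $\alpha v|yy'$. If the third quartet is $\omega d|yy'$, every tree accepts: attach $y'$, and then $y$, to the pendant edge of $u$.

Otherwise, the third quartet pairs one of $\omega,d$ with $y$ and the other with $y'$. We claim that acceptance is then equivalent to $K_{uu}$. Suppose that $e\in\{\omega,d\}$ lies in the $u$-leg. If $e$ is paired with $y'$, attach $y'$ to the pendant edge of $e$, and $y$ to that of $u$. If $e$ is paired with $y$, attach $y$ to the pendant edge of $e$, and $y'$ to the edge of the $u$-leg at the median. In both cases all three quartets are displayed.

Conversely, in a tree displaying the three quartets, the path from $y$ to $y'$ meets the path from $\alpha$ to $u$ and avoids the path from $\alpha$ to $v$. It therefore lies in the $u$-leg. It also meets the path from $\omega$ to $d$, so $\omega$ or $d$ lies in that leg. This proves the claim. Interchanging $u$ and $v$ gives an assignment for which $K_{vv}$ is necessary.

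\smallskip\noindent\textbf{Case 4:} $\alpha y'|uy$ and $\alpha y|vy'$. These hold precisely when the restriction to $\{\alpha,u,v,y,y'\}$ has root split $\{u,y\}|\{v,y'\}$ at $\alpha$, that is, when $y$ is in the $u$-leg and $y'$ is in the $v$-leg.

Suppose that the third quartet is $\omega d|yy'$. The path from $y$ to $y'$ passes through the median, so the path from $\omega$ to $d$ cannot, and $K_0$ is necessary. It is also sufficient: attach $y$ and $y'$ to the edges of their legs at the median.

If the third quartet is $dy|\omega y'$, then $K_{uv}$ is sufficient. When $\leg(d)=u$, attach $y$ and $y'$ to the pendant edges of $d$ and $v$, respectively. When $\leg(\omega)=v$, attach them to the pendant edges of $u$ and $\omega$, respectively. In the same way, $K_{vu}$ is sufficient for $\omega y|dy'$.
\end{proof}

\subsection{Order and betweenness}

Let $O(u,v)$ be the union of two copies of $P(u,v;d)$ that share the taxon $d$. We now regard $d$ as private, so the terminals are $\alpha,\omega,u,v$.

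\begin{lemma}\label{O}\mbox{}
\begin{itemize}
\item[(i)] Some assignment for $O(u,v)$ is accepted only by trees with $u\prec v$, and some assignment is accepted only by trees with $v\prec u$.
\item[(ii)] Every assignment for $O(u,v)$ is accepted by all trees with $u\prec v$, or by all trees with $v\prec u$.
\end{itemize}
\end{lemma}

\begin{proof}
Together, $K_0$ and $K_{vv}$ imply $\leg(\omega)=v$, while $K_0$ and $K_{uu}$ imply $\leg(\omega)=u$. So (i) follows from Lemma~\ref{P}(ii).

For (ii), Lemma~\ref{P}(i) gives a sufficient condition for each of the two copies. The value $(v,v)$ of $(\leg(d),\leg(\omega))$ satisfies all five conditions except $K_{uu}$. The value $(u,u)$ satisfies all except $K_{vv}$, and the value $(u,v)$ satisfies both $K_{uu}$ and $K_{vv}$. So one of these values satisfies both of the given conditions. Its second coordinate specifies $u\prec v$ or $v\prec u$, and we are free to attach $d$ in the leg named by its first coordinate.
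\end{proof}

Now define a gadget with terminals $\alpha,\omega,a,b,c$, in which $z_1$ and $z_2$ are private, by
\[
B(a,c,b)=\bigcup_{i=1,2}\bigl(S(z_i;a,b)\cup O(z_i,c)\bigr).
\]

\begin{lemma}\label{B}
Every assignment for $B(a,c,b)$ is accepted by every tree in which $c$ is between $a$ and $b$. Some assignment is accepted by no other tree.
\end{lemma}

\begin{proof}
Suppose that $c$ is between $a$ and $b$. For each $i$, Lemma~\ref{O}(ii) specifies a side of $c$ for $z_i$, and Lemma~\ref{S}(ii) allows us to attach $z_i$ on that side. This proves the first statement.

For the second, use Lemmas~\ref{S}(i) and \ref{O}(i) to force $z_1\prec c\prec z_2$, with each $z_i$ at the position of $a$ or of $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
Flexibility says that for every assignment there exists a tree displaying it, so the problem lies in $\Pi_2^p$.

For hardness, we use the following problem, which is $\Pi_2^p$-complete by \cite{ddls}. We are given Boolean variables, each declared universal or existential, and a list of clauses, each consisting of three distinct unnegated variables. The question is whether every choice of values for the universal variables extends to the existential variables so that each clause contains both a true and a false variable. We encode the clauses by betweenness in the usual way (cf.\ \cite{opa}).

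Take taxa $\alpha,\omega,o$, one taxon for each variable, and a taxon $m_j$ for the $j$th clause $(a_j,b_j,c_j)$. Let $\tau$ be the union of the gadgets
\[
O(v,o)\ \text{ for each universal variable }v,\qquad B(a_j,m_j,b_j)\ \text{ and }\ B(m_j,o,c_j)\ \text{ for each }j .
\]
This collection can be constructed in polynomial time, and each member is a 4-set containing $\alpha$ or $\omega$.

Suppose that $\tau$ is flexible, and fix values for the universal variables. By Lemmas~\ref{O}(i) and \ref{B}, there is an assignment that forces $o\prec v$ for each true universal variable, $v\prec o$ for each false one, and all the betweenness relations. Take a tree that displays this assignment, and declare a variable $v$ to be true exactly when $o\prec v$. This extends the given values. If $a_j$ and $b_j$ are both true, then $o\prec m_j$, so $c_j\prec o$ and $c_j$ is false. If both are false, then $m_j\prec o$, so $o\prec c_j$ and $c_j$ is true. Hence the answer to the instance is yes.

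Conversely, suppose that the answer is yes, and take any assignment for $\tau$. For each universal variable $v$, Lemma~\ref{O}(ii) gives one of the relations $o\prec v$, $v\prec o$ that ensures acceptance. Set $v$ true in the first case and false in the second. Extend these values so that every clause contains both a true and a false variable.

List the false variables, then $o$, and then the true variables. Insert each $m_j$ between $a_j$ and $b_j$, on the opposite side of $o$ from $c_j$. This is possible because $a_j,b_j,c_j$ are not all on the same side of $o$. Let $T$ be the caterpillar with $\alpha$ and $\omega$ at its ends and the other leaves in this order. By Lemmas~\ref{O}(ii) and \ref{B}, $T$ accepts the assignment on every gadget. So the assignment is compatible, and $\tau$ is flexible.
\end{proof}

If a system of inequalities has violations that can be certified in polynomial time, as the slim condition does, then it defines a property in coNP. Since ${\rm NP}\subseteq\Pi_2^p$, we obtain the following.

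\begin{corollary}
Unless ${\rm NP}={\rm coNP}$, no such system characterises the flexible collections, even among collections of $4$-sets that each contain one of two fixed taxa.
\end{corollary}

\section{The size of flexible set systems}

For $n\ge4$, let $f(n)$ be the largest weight of a flexible collection on at most $n$ taxa. By Lemma~\ref{basic}(iii), this is also the largest number of members of such a collection, and it is attained by a collection of 4-sets. If flexible collections were slim, we would have $f(n)=n-3$.

\begin{thm}\label{size}
For all $n\ge5$,
\[
5\left\lfloor\frac{n-5}{4}\right\rfloor\le f(n)<2.91\,n .
\]
In particular, if $\tau$ is flexible, then $w(\tau')<2.91\,|L(\tau')|$ for every non-empty $\tau'\subseteq\tau$. Moreover, $f(n)/n$ converges to a constant $\kappa$ with $1.25\le\kappa<2.91$.
\end{thm}

The upper bound follows from a count that applies to every collection of 4-sets. Encoding quartets by polynomials is also the approach of \cite{aclm}, where sign patterns are counted. We use linear independence instead, in the spirit of \cite{rbg}.

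\begin{proposition}\label{count}
A collection $\tau\subseteq\binom X4$ has at most $\prod_{x\in X}(2n_\tau(x)+1)$ compatible assignments.
\end{proposition}

\begin{proof}
Take a variable $z_x$ for each $x\in X$. For an assignment $Q$, define (up to sign)
\[
F_Q=\prod_{ab|cd\,\in\,Q}(z_a-z_c)(z_b-z_d)\cdot(z_a-z_d)(z_b-z_c).
\]
This polynomial has degree $2n_\tau(x)$ in $z_x$. It is therefore enough to show that the $F_Q$ with $Q$ compatible are linearly independent over $\R$.

Let $T$ be a tree on $X$ that displays $Q$. Root it at an interior vertex. Write $\delta(v)$ for the depth of a vertex $v$, and $\delta(e)$ for the depth of the upper end of an edge $e$. Give the edges distinct real labels $\gamma_e$, and substitute
\[
z_x=\sum_{e}\gamma_e\,\varepsilon^{\delta(e)},
\]
where $\varepsilon$ is a variable and the sum is over the path from the root to $x$. For $x\neq y$, the order of vanishing of $z_x-z_y$ at $\varepsilon=0$ is the depth of the least common ancestor of $x$ and $y$. This equals $\frac12(\delta(x)+\delta(y)-d(x,y))$, where $d(\cdot,\cdot)$ is the distance in $T$.

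For $ab|cd\in Q$ we have $d(a,b)+d(c,d)<d(a,c)+d(b,d)=d(a,d)+d(b,c)$. So, of the three products
\[
(z_a-z_b)(z_c-z_d),\qquad(z_a-z_c)(z_b-z_d),\qquad(z_a-z_d)(z_b-z_c),
\]
the first has strictly larger order than the other two, which have equal order. The factor of $F_Q$ for this 4-set omits the first product, whereas the factor for either of the other two quartets includes it. Hence, after the substitution, $F_Q$ has strictly smaller order than $F_{Q'}$ for every assignment $Q'\ne Q$. It follows that $F_Q$ has coefficient zero in any linear relation among these polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{size}]
Let $|X|=n$, and let $\tau\subseteq\binom X4$ be flexible with $|\tau|=\mu n$. All $3^{\mu n}$ assignments are compatible, and $\sum_x n_\tau(x)=4\mu n$. Proposition~\ref{count} and the inequality of arithmetic and geometric means give
\[
3^{\mu}\le1+8\mu .
\]
The function $3^\mu-8\mu-1$ is convex, vanishes at $0$, and is positive at $2.91$, since $3^{2.91}>24.4$. So $\mu\le\mu_0$, where $\mu_0<2.91$ is its positive zero.

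For the lower bound, take terminals $\alpha,\omega,a,b,c$ and $k$ copies of the gadget
\[
S(z;a,b)\cup P(z,c;b),
\]
each with its own four private taxa $z,x,y,y'$. This gives $5k$ sets on $4k+5$ taxa. We claim that the tree on the terminals with $a\prec c\prec b$ accepts every assignment for each copy, so that the collection is flexible.

Consider the legs of $(\alpha,z,c)$ after $z$ has been attached. If $z\prec c$, then $\leg(b)=\leg(\omega)=c$. If $c\prec z$, then $\leg(b)=\leg(\omega)=z$. Each of the five conditions in Lemma~\ref{P}(i) holds in at least one of these two situations. By Lemma~\ref{S}(ii), we can attach $z$ on the required side of $c$ so that the assignment for $S(z;a,b)$ is accepted too. This proves the claim.

Finally, by Lemma~\ref{basic}(i), the union of two flexible collections on taxon sets that share exactly three taxa is flexible. So $f(m+n+3)\ge f(m+3)+f(n+3)$ for all $m,n\geq1$. By Fekete's lemma, $f(n)/n$ converges, and its limit lies between $5/4$ and $\mu_0$.
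\end{proof}

\section{Discussion}

As pointed out in \cite{hms}, compatibility says nothing about the accuracy of the input trees when their leaf sets form a flexible collection. Our results show that for unrooted trees this can happen even when the input trees have, in total, more interior edges than the supertree. A single outgroup present for every gene excludes this and makes flexibility easy to test. Having one of two outgroups present for every gene does neither. On the other hand, Proposition~\ref{count} gives an easily computed upper bound on the proportion of quartet assignments that are compatible, for any pattern of coverage by 4-sets.

Several questions remain. We have not determined the constant $\kappa$, and we have no reason to think that either bound in Theorem~\ref{size} is tight. We also do not know whether ten is the least number of taxa on which a flexible collection can fail to be slim. Lastly, it would be interesting to know whether flexibility can be decided in polynomial time when $w(\tau_{\bar\rho})$ is bounded by a fixed constant greater than one.

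\begin{thebibliography}{99}

\bibitem{aho} A.V. Aho, Y. Sagiv, T.G. Szymanski, J.D. Ullman, Inferring a tree from lowest common ancestors with an application to the optimization of relational expressions. SIAM J. Comput. 10, 405--421 (1981).

\bibitem{alo} N. Alon, Combinatorial Nullstellensatz. Combin. Probab. Comput. 8, 7--29 (1999).

\bibitem{aclm} D. Arvanitakis, V. Chatziafratis, Y. Luo, K. Makarychev, Optimal phylogenetic reconstruction from sampled quartets. Proc. 58th ACM Symposium on Theory of Computing (2026). arXiv:2604.17461.

\bibitem{avd} D. Avdiukhin et al., Tree learning: optimal algorithms and sample complexity. arXiv:2302.04492 (2023).

\bibitem{bell} J. Brakensiek, C. Eur, M. Larson, S. Li, Kapranov degrees. arXiv:2308.12285 (2023).

\bibitem{ddls} J. D\"ocker, B. Dorn, S. Linz, C. Semple, Placing quantified variants of 3-SAT and Not-All-Equal 3-SAT in the polynomial hierarchy. Theoret. Comput. Sci. 822, 72--91 (2020). arXiv:1908.05361.

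\bibitem{gru} S. Gr\"unewald, Slim sets of binary trees. J. Combin. Theory Ser. A 119, 323--330 (2012).

\bibitem{hms} K.T. Huber, V. Moulton, M. Steel, Phylogenetic flexibility via Hall-type inequalities and submodularity. Bull. Math. Biol. 81, 598--617 (2019). arXiv:1710.08946.

\bibitem{lp} L. Lov\'asz, M.D. Plummer, Matching Theory. North-Holland (1986).

\bibitem{opa} J. Opatrny, Total ordering problem. SIAM J. Comput. 8, 111--114 (1979).

\bibitem{rbg} L. R\'onyai, L. Babai, M.K. Ganapathy, On the number of zero-patterns of a sequence of polynomials. J. Amer. Math. Soc. 14, 717--735 (2001).

\bibitem{ste} M. Steel, The complexity of reconstructing trees from qualitative characters and subtrees. J. Classification 9, 91--116 (1992).

\end{thebibliography}

\end{document}
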